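\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\result}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\begin{document}

\title{Condensation in a Population Genetics Model With Pleiotropy and Arbitrary Symmetric Mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the model of mutation and stabilizing selection introduced by Waxman and Peck and analyzed by Coppersmith, Blank, and Kadanoff. With Gaussian mutations, a positive fraction of the population can condense onto the optimal allele only if the gene affects more than two characters.

This paper finds the exact condition for every symmetric distribution of mutational effects that has no atoms. No density or moment is assumed, and the fitness cost $U$ belongs to a class that includes $|x|^\alpha$ for $0<\alpha\le2$. A condensate forms at small mutation rates if and only if $1/[U(Y_1)U(Y_1+Y_2)]$ has finite mean, where $Y_1$ and $Y_2$ are the effects of two independent mutations. The condensate always vanishes continuously at a single threshold. A correlation inequality shows that every population able to reach the optimum converges to the same equilibrium.

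We also treat mutations that act on subsets of the characters. For Gaussian mutations and selection, the characters that can condense form the largest set of which every class of mutations changes either none or at least three.
\end{abstract}

\section{Introduction}

Waxman and Peck (1998) found that pleiotropy can make a positive fraction of an infinite population genetically identical, even though every mutation creates a new allele.\footnote{This continuum-of-alleles assumption goes back to Kimura (1965).} In their model a gene controls $N$ characters, and both the fitness and the mutational effects are Gaussian. Coppersmith, Blank, and Kadanoff (1999), called CBK below, solved the dynamics in the limit of large mutational steps and mapped a continuous-time version onto a Schr\"odinger equation. They concluded that a $\delta$-function at the optimum, the condensate, appears when $N>2$ and the mutation rate is small, and never when $N\le2$.

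This rule depends on the mutation distribution. Mutations may instead have a fixed size, or be mostly of small effect (Wingreen et al., 2003), or change only some of the characters (Welch and Waxman, 2003). Here we allow any symmetric distribution and answer three questions. First, we determine which populations converge to the equilibrium, whether or not it is singular. Second, we replace the rule $N>2$ by a necessary and sufficient condition involving only two successive mutations. This is our main result. Third, we determine which characters condense when different mutations act on different characters.

The earlier rigorous work closest to ours concerns mutation distributions with a density, although it allows more general fitness functions than we do. With mutation rate $\Theta$ and effect $Y$, B\"urger and Bomze (1996) showed that the equilibrium has an atom if $\Theta\sup_x\E[1/U(x+Y)]<1$. Alfaro, Gabriel, and Kavian (2021) gave a sufficient condition for a regular equilibrium when the density is even and square integrable, and proved exponential convergence under that condition. These two conditions leave a gap. Convergence to a condensate is best understood for the house-of-cards model of Kingman (1978), in which the mutant does not depend on its parent; see Dereich and M\"orters (2013) and Cloez and Gabriel (2022).\footnote{Related work includes Bonnefon et al.\ (2017) on singular steady states, Betz et al.\ (2018) on the shape of an emerging condensate, and Gil et al.\ (2019) on fitness distributions near an optimum.} We know of no earlier exact criterion, or convergence theorem, for arbitrary symmetric mutation distributions.

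Our two main tools come from other fields. One is the method of duplicated variables of Ginibre (1970), in the form with phases due to Messager, Miracle-Sol\'e, and Pfister (1978). Miyao (2016) proved related inequalities for ground states of Schr\"odinger operators; we need a version for finite times that does not assume a ground state. The other is the stopping-time argument behind the John--Nirenberg inequality (see Kazamaki, 1994).\footnote{Frazier and Verbitsky (2015) use bounded mean oscillation to control Feynman--Kac integrals of nonnegative potentials. Our potentials change sign and need not decay.}

Section~\ref{models} defines the models. Section~\ref{evolution} proves the correlation inequality and the convergence theorem. Section~\ref{condensation} derives the condition for condensation and the rate of approach. Section~\ref{modular} treats partial condensation, and section~\ref{discrete} returns to discrete generations. Section~\ref{discussion} collects the conclusions. The Appendix relates the growth of the population to its mean fitness.

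\section{The Models}
\label{models}

Let $\phi_t$ be the probability distribution of the characters $x\in\R^N$ at time $t$. Mutations occur at rate $\Theta>0$ and add to $x$ a random vector with distribution $\mu$. We assume that $\mu$ is invariant under $y\to-y$, and write $\nu=\Theta\mu$. The continuous-time model is
\begin{equation}
\partial_t\phi_t=[\ell(t)-U]\phi_t+\nu*\phi_t-\Theta\phi_t~,\qquad \ell(t)=\int U\,d\phi_t~,
\label{model}
\end{equation}
where $\ell(t)$ is the genetic load. CBK take $\mu$ Gaussian and $U$ quadratic. We allow any fitness cost that tends to infinity with $|x|$ and has the form
\begin{equation}
U(x)=\tfrac12\,x\cdot Qx+\int(1-\cos k\cdot x)\,\Pi(dk)~,
\label{cost}
\end{equation}
where $Q$ is a nonnegative matrix and $\Pi$ is a symmetric measure with $\int\min(1,|k|^2)\,\Pi(dk)<\infty$. Examples are the positive definite quadratic forms, $|x|^\alpha$ for $0<\alpha\le2$, and $\log(1+|x|^2)$.

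Eq.~(\ref{cost}) says that $e^{-tU(x)}=\E\,e^{ix\cdot\xi_t}$ for a symmetric L\'evy process $\xi$. For $U=|x|^2/2$ this process is Brownian motion. Eq.~(\ref{cost}) also gives the identity
\begin{equation}
U(x+y)+U(x-y)=2U(x)+2U(y)-2\int(1-\cos k\cdot x)(1-\cos k\cdot y)\,\Pi(dk)~.
\label{identity}
\end{equation}
Thus the zeros of $U$ form a bounded subgroup, so that $U(x)>0$ for $x\ne0$.

We solve Eq.~(\ref{model}) by writing $\phi_t=u_t/M(t)$, where $\partial_tu_t=-Uu_t+\nu*u_t$, $u_0=\phi_0$, and $M(t)$ is the total mass of $u_t$. Let $X$ be a path that starts with distribution $\phi_0$ and jumps with intensity $\nu$. Then
\begin{equation}
\int f\,du_t=e^{\Theta t}\,\E\Big[f(X_t)\exp\Big(-\int_0^tU(X_s)\,ds\Big)\Big]~,
\label{paths}
\end{equation}
and we take this formula as the definition of the solution. The Appendix checks that $\ell=\Theta-M'/M$ for $t>0$. An equilibrium is a distribution for which $\phi_t=\phi_0$ at all times.

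Let $\hat\phi(k)=\int e^{ik\cdot x}\phi(dx)$. The Fourier transform of Eq.~(\ref{paths}) is the Feynman--Kac formula
\begin{equation}
\hat u_t(k)=\E_k\big[e^{\Theta A_t}\hat\phi_0(\xi_t)\big]~,\qquad A_t=\int_0^t\hat\mu(\xi_s)\,ds~,
\label{fk}
\end{equation}
where $\xi$ starts at $k$ under $\E_k$. The two formulas agree term by term when expanded in $\Theta$. For quadratic $U$, Eq.~(\ref{fk}) is the quantum mapping of CBK.

The population that starts at the optimum, $\phi_0=\delta_0$, plays a special role. We mark it by a star and call its mass $Z(t)$. Let $Y_1,Y_2,\dots$ be independent with distribution $\mu$, and put $S_n=Y_1+\dots+Y_n$. If $\tau_j\ge0$ is the time spent at $S_j$, then
\begin{equation}
u_t^*=\sum_{n\ge0}\Theta^n\,\E\Big[\delta_{S_n}\int_{\tau_1+\dots+\tau_n\le t}e^{-\sum_j\tau_jU(S_j)}\,d\tau\Big]~.
\label{series}
\end{equation}
In particular $u_t^*$ and $Z(t)$ increase with $t$. The mass obtained from $\phi_0=\delta_x$ is the continuous function
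\begin{equation}
h_t(x)=\E_0\big[e^{\Theta A_t}\cos x\cdot\xi_t\big]\le Z(t)~.
\label{hdef}
\end{equation}

The model with discrete generations has mutation probability $\theta\in(0,1)$ and survival probability $w=e^{-U}$. It reads
\begin{equation}
\Gamma(t+1)\,\phi_{t+1}=(1-\theta)\,w\phi_t+\theta\,\mu*(w\phi_t)~,
\label{wp}
\end{equation}
where $\Gamma$ normalizes. We work with Eq.~(\ref{model}) until section~\ref{discrete}.

\section{Time Evolution for Arbitrary Mutations}
\label{evolution}

In this section $\mu$ may be singular and may have atoms. We first show that no population is more concentrated than the one that starts at the optimum.

\result{Result A}{Let $\phi_t^*$ evolve with mutation measure $\nu$. Let $\phi_t$ evolve from any initial distribution, with any finite symmetric mutation measure $\nu'\ge\nu$. Then for all $k$, $k'$, and $t$,
\begin{equation}
|\hat\phi_t(k)|\le\hat\phi_t^*(k)~,
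\label{compare}
\end{equation}
\begin{equation}
\int\cos(k\cdot x)\cos(k'\cdot x)\,d\phi_t^*\ge\hat\phi_t^*(k)\,\hat\phi_t^*(k')~.
\label{covariance}
\end{equation}}

To prove this, choose independently a point $x$ with distribution $\phi_0$, Poisson points $(s_j,y_j)$ with intensity $2\,ds\,\nu(dy)$, and Poisson points $(s'_l,z_l)$ with intensity $ds\,(\nu'-\nu)(dz)$. Call these the common data. With independent fair signs $\epsilon_j$ and $\epsilon'_j$, define
\[
2a_s=x+\sum_{s'_l\le s}z_l+\sum_{s_j\le s}\epsilon_jy_j~,\qquad
2a'_s=x+\sum_{s'_l\le s}z_l+\sum_{s_j\le s}\epsilon'_jy_j~.
\]
Given the common data, the paths $a$ and $a'$ are independent and identically distributed.

Put $X^*=a-a'$ and $X=a+a'$. The first path uses only the points with $\epsilon_j\ne\epsilon'_j$, and the second uses none of them. By Poisson thinning and the symmetry of $\nu$, they are independent, and they are the paths of Eq.~(\ref{paths}) for our two populations. Hence, after weighting by
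\[
\Omega=\exp\Big(-\int_0^t[U(a_s-a'_s)+U(a_s+a'_s)]\,ds\Big)
\]
and normalizing, $X_t^*$ and $X_t$ are independent with distributions $\phi_t^*$ and $\phi_t$.

Insert Eq.~(\ref{identity}) into $\Omega$ and expand the exponential of the last term. This writes $\Omega$ as a positive mixture of products $F(a)F(a')$, where
\[
F(a)=e^{-2\int_0^tU(a_s)\,ds}\prod_{i=1}^n(1-\cos k_i\cdot a_{t_i})\ge0~.
\]
For bounded real $f$, the conditional mean of $F(a)f(a_t)F(a')f(a'_t)$ given the common data is a square. Since $\Omega\le1$, Fubini's theorem gives
\begin{equation}
\E\,[\Omega f(a_t)f(a'_t)]\ge0~.
\label{square}
\end{equation}
For $f(a)=\sin(k\cdot a+\beta/2)$ we have
\[
2f(a_t)f(a'_t)=\cos k\cdot X_t^*-\cos(k\cdot X_t+\beta)~.
\]
The phase $\beta$ is arbitrary, so Eq.~(\ref{compare}) follows. For Eq.~(\ref{covariance}), take $\nu'=\nu$, $\phi_0=\delta_0$, and $f(a)=\sin(k\cdot a)\sin(k'\cdot a)$. The left side of Eq.~(\ref{square}) is then a positive multiple of the covariance of the two cosines. This proves Result A.

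Now we consider long times. Let $G$ be the closed subgroup of $\R^N$ generated by the support of $\mu$. For $t>0$ the support of $\phi_t$ is the closure of ${\rm supp}\,\phi_0+G$. We call the optimum {\it accessible} if this set contains $0$.

\result{Result B}{The transform $\hat\phi_t^*(k)$ decreases with $t$ to the transform of an equilibrium $\phi_\infty$. A solution $\phi_t$ converges weakly to $\phi_\infty$ if and only if the optimum is accessible. In particular, if $G=\R^N$, then $\phi_\infty$ is the only equilibrium and attracts every initial distribution.}

We begin with the starred population. The distribution $\phi^*_{t+s}$ is the solution at time $t$ started from $\phi_s^*$. Eq.~(\ref{compare}) therefore gives $0\le\hat\phi^*_{t+s}\le\hat\phi_t^*$. The load $\ell^*(t)$ is the limit of $[1-\E_0\hat\phi_t^*(\xi_s)]/s$ as $s\downarrow0$, so it increases with $t$. It is at most $\Theta$, because $Z$ increases. Thus
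\[
\frac{Z'(t)}{Z(t)}\downarrow\lambda\ge0~,\qquad \lambda=\lim_{t\to\infty}t^{-1}\log Z(t)~.
\]
The bounded load makes the family $\phi_t^*$ tight, so it has a weak limit $\phi_\infty$. Apply Eq.~(\ref{fk}) to $\phi_t^*$ over a time $s$, and let $t\to\infty$. We obtain
\begin{equation}
e^{\lambda s}\hat\phi_\infty(k)=\E_k\big[e^{\Theta A_s}\hat\phi_\infty(\xi_s)\big]~,
\label{equilibrium}
\end{equation}
which says that $\phi_\infty$ is an equilibrium.

If the optimum is not accessible, then $\phi_t$ is carried by a fixed closed set disjoint from $G$. It cannot converge to $\phi_\infty$, which is carried by $G$.

Suppose the optimum is accessible. After a shift of time we may assume that $0\in{\rm supp}\,\phi_0$. In Eq.~(\ref{paths}) for $h_t(x)$, average over the paths $x+X^*$ and $x-X^*$, which have the same distribution. Convexity of the exponential and Eq.~(\ref{identity}) give $h_t(x)\ge e^{-tU(x)}Z(t)$. Hence
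\[
Z(t)\int e^{-tU}d\phi_0\le M(t)\le Z(t)~,
\]
and $t^{-1}\log M(t)\to\lambda$. The Appendix shows that this implies $M'/M\to\lambda$. The load therefore converges, and $\phi_t$ is tight as $t\to\infty$.

Let $\phi$ be a limit point. Since $M(t+s)/M(t)=\int h_s\,d\phi_t$, we have $\int h_s\,d\phi=e^{\lambda s}$. By Eq.~(\ref{equilibrium}) the same holds for $\phi_\infty$. Subtracting and using Eq.~(\ref{hdef}) gives
\[
\E_0\big[e^{\Theta A_s}(\hat\phi_\infty-{\rm Re}\,\hat\phi)(\xi_s)\big]=0~.
\]
The function in parentheses is continuous, and it is nonnegative by Eq.~(\ref{compare}). It therefore vanishes on the support of every $\xi_s$. The closure of the union of these supports is a subgroup of $\R^N$. If it were proper, some character $e^{ix\cdot k}$ with $x\ne0$ would equal one on it, and then $U(x)=0$. So ${\rm Re}\,\hat\phi=\hat\phi_\infty\ge|\hat\phi|$ everywhere, and $\phi=\phi_\infty$. This proves Result B.

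Weak convergence alone does not control the weight of a point or a subspace, but monotonicity does. The indicator of a linear subspace $E$ is the decreasing limit, as $r\to\infty$, of $\exp[-r\,{\rm dist}(x,E)^2]$, which is an average of cosines. Exchanging the infima over $r$ and $t$ gives
\begin{equation}
\phi_t^*(E)\downarrow\phi_\infty(E)~.
\label{subspace}
\end{equation}
By Eq.~(\ref{compare}), both sides decrease when $\nu$ increases.

\section{The Condition for Condensation}
\label{condensation}

From now on $\mu$ has no atoms, so that every mutation produces a new allele. Define the condensate fraction $c(\Theta)=\phi_\infty(\{0\})$ and the coefficients
\[
b_0=1~,\qquad b_n=\E\prod_{j=1}^n\frac1{U(S_j)}~.
\]
Only the first term of Eq.~(\ref{series}) gives weight to $0$, so $\phi_t^*(\{0\})=1/Z(t)$. Eq.~(\ref{subspace}) then gives
\begin{equation}
\frac1{c(\Theta)}=Z(\infty)=\sum_{n\ge0}\Theta^nb_n~.
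\label{fraction}
\end{equation}
Let $\Theta_c$ be the radius of convergence of this series. We will show that a single coefficient decides whether $\Theta_c$ is positive.

\result{Result C}{A condensate exists at some positive mutation rate if and only if
\begin{equation}
b_2=\int\!\!\int\frac{\mu(dy)\,\mu(dy')}{U(y)\,U(y+y')}<\infty~.
\label{criterion}
\end{equation}
In that case, with $L=3\sqrt{2b_2}$, we have $(\log4)/L\le\Theta_c<\infty$ and
\begin{equation}
0<c(\Theta)\le\tfrac43Le^{\Theta L}(\Theta_c-\Theta)\qquad(\Theta<\Theta_c)~,
\label{continuous}
\end{equation}
while $c(\Theta)=0$ for $\Theta\ge\Theta_c$.}

It is useful to begin with the easy case $\hat\mu\ge0$, which includes mixtures of centered Gaussians. Here
\begin{equation}
\E\prod_{j=1}^ne^{-\tau_jU(x+S_j)}\le\E\prod_{j=1}^ne^{-\tau_jU(S_j)}~.
\label{shift}
\end{equation}
To see this, write the $j$th factor as the mean of $e^{i\eta_j\cdot(x+S_j)}$, where the $\eta_j$ are independent increments of $\xi$. Averaging over the mutations leaves $\prod_j\hat\mu(\eta_j+\dots+\eta_n)\ge0$ times a phase, which equals one at $x=0$. Integrating Eq.~(\ref{shift}) over the $\tau_j$ gives $b_{m+n}\le b_mb_n$. Thus $\Theta_c\ge1/b_1$, and the condition is simply $b_1<\infty$. This is the argument of Khas'minskii (1959). It fails when $\hat\mu$ changes sign.

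Now we treat a general $\mu$. The necessity of Eq.~(\ref{criterion}) is clear from Eq.~(\ref{fraction}). Assume that it holds, and put $K=\sqrt{2b_2}$. Comparing the terms of order $\Theta^2$ in Eqs.~(\ref{fk}) and (\ref{series}) gives
\[
\E_kA_t^2=2\,\E\Big[\cos(k\cdot S_2)\int_{\tau_1+\tau_2\le t}e^{-\tau_1U(S_1)-\tau_2U(S_2)}\,d\tau\Big]\le K^2~.
\]
The essential point is that this bound holds for every starting point $k$ and every time $t$. It also gives $|\E_kA_t|\le K$.

Let $T_0=0$, and let $T_{n+1}$ be the first time after $T_n$ at which $A$ differs from $A_{T_n}$ by $L=3K$. Since $|\hat\mu|\le1$, these times tend to infinity. On the event $T_1\le t$, the strong Markov property shows that the conditional mean of $A_t$, given the path up to $T_1$, has modulus at least $L-K=2K$. Therefore $4K^2\,\Prob_k(T_1\le t)\le\E_kA_t^2$, and
\begin{equation}
\Prob_k(T_1\le t)\le\tfrac14~.
\label{quarter}
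\end{equation}

Take any $\Theta\ge0$ for which $c=c(\Theta)>0$. The value $\Theta=0$, with $c=1$, is allowed. For all $k$ and $t$,
\[
\E_ke^{\Theta A_t}=\hat u_t^*(k)\le Z(t)\le1/c~.
\]
Put $\rho=\frac34ce^{-\Theta L}$. By Eq.~(\ref{quarter}),
\[
\E_k\big[e^{\Theta A_t};T_1>t\big]\ge\tfrac34e^{-\Theta L}\ge\rho\,\E_ke^{\Theta A_t}~.
\]
So the event $T_1\le t$ carries at most the fraction $1-\rho$ of $\E_ke^{\Theta A_t}$, whatever $k$ and $t$ may be. Applying this at the successive times $T_n$, by the strong Markov property, gives
\[
\E_0\big[e^{\Theta A_t};T_n\le t\big]\le(1-\rho)^n/c~.
\]
When $T_n\le t<T_{n+1}$ we have $|A_t|\le(n+1)L$. Hence, for $\epsilon>0$,
\[
\E_0e^{(\Theta+\epsilon)A_t}\le\frac1c\sum_{n\ge0}e^{\epsilon L(n+1)}(1-\rho)^n~.
\]
The left side is $Z(t)$ at mutation rate $\Theta+\epsilon$. The right side does not depend on $t$, and it is finite if $\epsilon L<-\log(1-\rho)$. We conclude that
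\begin{equation}
\Theta_c-\Theta\ge-\frac{\log(1-\rho)}L\ge\frac\rho L~.
\label{open}
\end{equation}
At $\Theta=0$ this is $\Theta_c\ge(\log4)/L$, which proves sufficiency. For $0<\Theta<\Theta_c$ it gives Eq.~(\ref{continuous}). It also rules out $c(\Theta_c)>0$.

It remains to check that $\Theta_c$ is finite. The operator ${\cal L}f=-Uf+\nu*f$ is self-adjoint on $L^2(\R^N)$. Let $f$ be the indicator of a ball $B$ so large that $\langle f,\mu*f\rangle>0$. By Eq.~(\ref{hdef}), the spectral theorem, and Jensen's inequality,
\[
|B|\,Z(t)\ge\langle f,e^{t{\cal L}}f\rangle\ge|B|\exp\big(t\langle f,{\cal L}f\rangle/|B|\big)~.
\]
For large $\Theta$ the right side diverges with $t$. This completes the proof of Result C.

We illustrate the criterion with $U=|x|^\alpha$. Choose a ball of radius $R$ about $0$ with positive $\mu$-measure, and divide it into $O(r^{-N})$ cells of diameter at most $r\le1$. The Cauchy--Schwarz inequality bounds from below the chance that $Y_1$ and $-Y_2$ fall in the same cell. This gives, for some $C>0$,
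\begin{equation}
\Prob(|Y_1|\le R,~|S_2|\le r)\ge Cr^N~.
\label{cells}
\end{equation}
Thus $b_2=\infty$ for every $\mu$ when $N\le\alpha$. When $N>\alpha$ and $\mu$ has a bounded density, $b_2$ is finite. For $\alpha=2$ this recovers the rule of CBK.

Other distributions behave differently. The bound $|\E_0A_t|\le K$ gives $b_1^2\le2b_2$, so there is no condensate in any dimension if small effects are common enough that $b_1=\infty$. If instead the effects are bounded away from zero and infinity, Eq.~(\ref{criterion}) says that the energy $\int\!\!\int|y-y'|^{-\alpha}\mu(dy)\mu(dy')$ is finite. Here are two cases with $\alpha=2$.
\begin{itemize}
\item Let mutations have a fixed size and a uniformly random direction, with $N\ge2$. The energy is finite exactly when $N\ge4$. For $N=3$ there is never a condensate, although $b_1$ is finite.
\item Let $N=3$, and let $\mu$ have density proportional to $|y\mp y_0|^{-\beta}$ on small balls about $\pm y_0\ne0$, with $0<\beta<3$. By scaling, the energy is finite exactly when $\beta<2$. The condition of B\"urger and Bomze covers only $\beta<1$.
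\end{itemize}

We now turn to the rate of approach in the condensed phase. Define
\[
d(t)=\sup_B|\phi_t^*(B)-\phi_\infty(B)|~,\qquad r(t)=\E\,\frac{e^{-tU(Y_1)}}{U(Y_1)}~.
\]

\result{Result D}{Let $0<\Theta<\Theta_c$. If $U=|x|^\alpha$, then $d(t)\ge Ct^{1-N/\alpha}$ for $t\ge1$ and some $C>0$. For any $U$, if $\hat\mu\ge0$ and $r(t/2)/r(t)$ is bounded, then $d(t)$ lies between two positive multiples of $r(t)$.}

Put $\Delta(t)=Z(\infty)-Z(t)$. Since $u_t^*$ increases to $\phi_\infty/c$, we have $\phi_\infty\ge cZ(t)\phi_t^*$. This gives $d\le c\Delta$. Comparing the weights at $0$ gives $d\ge c^2\Delta$.

The quantity $\Delta(t)$ is the total mass of the series (\ref{series}) taken over $\tau_1+\dots+\tau_n>t$ instead. Keeping only $n=2$ and $\tau_2>t$, and using Eq.~(\ref{cells}) with radius $t^{-1/\alpha}$, proves the first claim. Keeping only $n=1$ gives $\Delta\ge\Theta r$. For the upper bound, note that some $\tau_j$ exceeds $t/n$. Applying Eq.~(\ref{shift}) to the steps after $j$, and then to step $j$, yields
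\[
\Delta(t)\le\sum_{n\ge1}\Theta^n\,r(t/n)\sum_{j=1}^nb_{j-1}b_{n-j}~.
\]
By assumption $r(t/n)\le Cn^qr(t)$ for some $C$ and $q$, and the remaining series converges for $\Theta<\Theta_c$. This proves Result D. Gaussian mutations have $r(t)$ of order $t^{1-N/\alpha}$, so they attain the fastest possible exponent.

\section{Partial Condensation and Modular Pleiotropy}
\label{modular}

When $\mu$ is singular, a positive fraction of the population may be optimal in some characters but not in others. The equilibrium then gives weight to a proper subspace.

Average Eq.~(\ref{covariance}) over $k$ and $k'$, using the functions that gave Eq.~(\ref{subspace}), and pass to the limit. For any two subspaces we obtain
\[
\phi_\infty(E\cap F)\ge\phi_\infty(E)\,\phi_\infty(F)~.
\]
So there is a unique smallest subspace of positive weight, which we call the {\it core}. The weight of each subspace decreases with $\Theta$, so the core can only grow with $\Theta$, and it changes at most $N$ times.

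For Gaussian modules we can find the core at small mutation rates exactly. Let $U=|x|^2/2$; a linear change of variables reduces any positive definite quadratic cost to this one. Let $\mu=\sum_{i=1}^mp_i\gamma_i$, where $p_i>0$ and $\gamma_i$ is a centered Gaussian whose support is a nonzero subspace $E_i$. Call a subspace $E$ {\it stable} if, for every $i$,
\[
\dim(E+E_i)-\dim E\notin\{1,2\}~.
\]
Start from $D_0=\{0\}$. As long as some $E_i$ would raise the dimension by one or two, add it. The process ends at a stable subspace $D$.

\result{Result E}{For every $\Theta>0$, the equilibrium gives zero weight to each subspace that does not contain $D$. Each stable subspace $E$ has $\phi_\infty(E)\ge1-\kappa\Theta$ for some finite $\kappa$. Consequently $D$ is the smallest stable subspace, and it is the core for all small $\Theta$.}

In the proof, $\sigma$ denotes a sum of some of the terms $\Theta p_i\gamma_i$, and $\sigma_F$ keeps those with $E_i\subset F$. A lineage that has used any other term lies in $F$ with probability zero. So, for mutation measure $\sigma$, Eq.~(\ref{series}) gives
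\begin{equation}
\phi_t^*(F)=\frac{Z(t;\sigma_F)}{Z(t;\sigma)}~.
\label{ratio}
\end{equation}

First consider a stable $E$. Let $P$ be the projection onto $E^\perp$, and put
\[
W=\sum_{E_i\not\subset E}p_i\hat\gamma_i\ge0~,\qquad
\kappa=\sum_{E_i\not\subset E}p_i\int\frac{2\,\gamma_i(dy)}{|Py|^2}~.
\]
In each term $Py$ is a Gaussian of rank at least three, so $\kappa$ is finite. In Eq.~(\ref{fk}), condition on the component in $E$ of the Brownian path $\xi$. This fixes the factor that comes from the modules inside $E$. Given also the past up to time $s_0$, the mean of $W(\xi_s)$ is at most
\[
\sum_{E_i\not\subset E}p_i\int e^{-(s-s_0)|Py|^2/2}\gamma_i(dy)~,
\]
whose integral over $s>s_0$ is $\kappa$. Expand $\exp(\Theta\int_0^tW(\xi_s)ds)$ in time-ordered integrals, and integrate from the latest time to the earliest. The $n$th term has conditional mean at most $(\Theta\kappa)^n$. Thus $Z(t;\nu)\le Z(t;\nu_E)/(1-\kappa\Theta)$ when $\kappa\Theta<1$. Eqs.~(\ref{subspace}) and (\ref{ratio}) now give the second claim.

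For the first claim, define the gap $g(\sigma,F)=\lambda(\sigma)-\lambda(\sigma_F)$. This is the exponential decay rate of Eq.~(\ref{ratio}). By Result A, it can only increase when terms are added to $\sigma$. It is therefore enough to find $\sigma\le\nu$ with $g(\sigma,F)>0$.

We use two standard facts about $H=-\frac12\nabla^2-\hat\sigma$, acting on the span of the modules in $\sigma$.
\begin{enumerate}
\item For a bounded potential, the growth rate of the norm of $e^{-tH}$ on $L^p$ is the same for all $1\le p\le\infty$ (Simon, 1982, section B.5). The norm on $L^\infty$ is $Z(t;\sigma)$, so the bottom of the spectrum is $-\lambda(\sigma)$.
\item Each $\hat\gamma_i$ depends only on the projection onto $E_i$ and vanishes at infinity there, so $H$ is a many-body operator. By the HVZ theorem (see Hunziker and Sigal, 2000), its essential spectrum begins at the lowest energy of a proper subsystem. This energy is the minimum of $-\lambda(\sigma_F)$ over proper subspaces $F$ of the span.
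\end{enumerate}

Number the modules in the order in which they were added. Let $D_j=E_1+\dots+E_j$ and $\sigma_j=\Theta\sum_{i\le j}p_i\gamma_i$. We show by induction that $g(\sigma_j,F)>0$ whenever $F\not\supset D_j$. For $j=0$ there is nothing to prove.

If the statement holds for $j$, the two facts give a normalized real ground state $\chi$ on $D_j$, with energy $-\lambda(\sigma_j)$. (For $j=0$ take $\chi=1$.) Write $k\in D_{j+1}$ as $k'+k''$, with $k'\in D_j$ and $k''\perp D_j$. On the trial function $\chi(k')f(k'')$, the quadratic form of $H_{j+1}+\lambda(\sigma_j)$ equals
\[
\frac12\int|\nabla f|^2-\int vf^2~,\qquad
v(k'')=\Theta p_{j+1}\int\chi(k')^2\,\hat\gamma_{j+1}(k'+k'')\,dk'>0~.
\]
The variable $k''$ has dimension one or two. There are therefore compactly supported functions $f$, equal to one on the unit ball, with $\int|\nabla f|^2$ as small as we like. The form takes a negative value, and $\lambda(\sigma_{j+1})>\lambda(\sigma_j)$.

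Now let $F\not\supset D_{j+1}$. If $F\not\supset D_j$, then $g(\sigma_{j+1},F)\ge g(\sigma_j,F)>0$. Otherwise the restriction of $\sigma_{j+1}$ to $F$ is $\sigma_j$, and the gap is positive by the inequality just proved. This completes the induction and the proof of Result E.

Suppose each module is the span of a subset of the characters. Let $T$ be the largest set of characters that meets every module in none or at least three. Result E says that a set of characters is exactly optimal in a positive fraction of the equilibrium population, at some mutation rate, if and only if it is contained in $T$.

For example, take the modules $\{j,j+1,j+2\}$ for $1\le j\le N-2$. All $N$ characters condense at small mutation rates. Now add the module $\{1,2\}$, with a weight as small as desired. The construction removes characters $1$ and $2$, then $3$, then $4$, and so on. No character condenses at any mutation rate.

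\section{Relation to the Model With Discrete Generations}
\label{discrete}

We next ask when Eq.~(\ref{wp}) has an equilibrium $\phi$ with an atom at the optimum. Since $\mu$ has no atoms, evaluating the equation at $0$ forces $\Gamma=1-\theta$. With $\psi=w\phi$ and $z=\theta/(1-\theta)$, the equation becomes
\[
(e^U-1)\,\psi=z\,\mu*\psi~.
\]
Iteration shows that $\psi$ is at least $\psi(\{0\})$ times the measure
\[
\sum_{n\ge0}z^n\,\E\Big[\delta_{S_n}\prod_{j=1}^n\frac1{e^{U(S_j)}-1}\Big]~.
\]
Conversely, if this measure is finite, it is a solution $\psi$. Then $e^U\psi=\psi+z\,\mu*\psi$ is finite and can be normalized to an equilibrium. So a condensed equilibrium exists exactly when this series has finite mass.

Because $e^U-1\ge U$, the series is dominated by Eq.~(\ref{fraction}). A condensed equilibrium therefore exists whenever $\theta/(1-\theta)<\Theta_c$. In the other direction, $e^U-1$ and $U$ are comparable on bounded sets. If $\mu$ has bounded support, finiteness of the second-order term gives $b_2<\infty$. If $\hat\mu\ge0$, finiteness of the first-order term gives $b_1<\infty$, and hence $b_2<\infty$. For these two classes, Eq.~(\ref{criterion}) is also the exact condition for a condensed equilibrium at small $\theta$ in the model of Waxman and Peck.

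\section{Discussion}
\label{discussion}

We have analyzed mutation and stabilizing selection without regularity assumptions on the symmetric mutation distribution. For the continuous-time model with a fitness cost of the form (\ref{cost}), the conclusions are these.
\begin{enumerate}
\item Every population for which the optimum is accessible converges to the same equilibrium.
\item When mutations always create new alleles, this equilibrium has a condensate at small mutation rates if and only if Eq.~(\ref{criterion}) holds.
\item The condensate fraction is given by Eq.~(\ref{fraction}). It decreases with the mutation rate and vanishes continuously at one finite threshold.
\item For $U=|x|^\alpha$, a population started at the optimum approaches a condensed equilibrium no faster than $t^{1-N/\alpha}$ in total variation.
\item There is a unique smallest subspace of positive weight, and it grows with the mutation rate. For Gaussian modules and quadratic cost, at small mutation rates, it is found by repeatedly adding modules that contribute one or two new dimensions.
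\end{enumerate}

The symmetry of $\mu$ cannot simply be dropped. For $N=1$, $U=x^2$, and $\mu$ uniform on $[1,1.1]\cup[-2.2,-2]$, the coefficient $b_2$ is finite but $b_3$ is not. Our methods also leave out costs such as $|x|^\alpha$ with $\alpha>2$. We have obtained rates only for a population that starts at the optimum, and for discrete generations we have treated equilibria but not convergence. We do not know whether the correlation inequality has an analogue in finite populations, where genetic drift also acts.

\section*{Appendix: The growth rate of the population and its mean fitness}

Here we verify the relation $\ell=\Theta-M'/M$, and show that $t^{-1}\log M(t)\to\lambda$ implies $M'/M\to\lambda$. The second statement is a ratio limit theorem in the spirit of Kingman and Orey (1964).

Describe a path in Eq.~(\ref{paths}) by its starting point $x$, its number $n$ of jumps, the jumps themselves, and the fractions $f_0,\dots,f_n$ of the total time spent between them. Then
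\[
u_t=\int\delta_{x+S_n}\,t^ne^{-tJ}\,dm~,\qquad J=\sum_{j=0}^nf_jU(x+S_j)\ge0~.
\]
The positive measure $m$ does not depend on $t$. It is the sum over $n$ of $\phi_0\otimes\nu^{\otimes n}$ times uniform measure of mass $1/n!$ on the fractions, so that $\int s^n\,dm=e^{\Theta s}$.

The derivative of $t^ne^{-tJ}$ has modulus at most $(n+1)t^{n-1}$. Hence $u_t$ is continuously differentiable in total variation for $t>0$. On bounded sets, conditioning on the last jump gives $\partial_tu_t=-Uu_t+\nu*u_t$. The other two terms are finite measures, so $Uu_t$ is finite as well. Integrating gives $M'=(\Theta-\ell)M$.

Next, $tM'/M$ is the mean of $n-tJ$ under the probability measure $t^ne^{-tJ}dm/M(t)$. For $|\epsilon|<1$, put $s=te^\epsilon$ and $p=(1+\epsilon)e^{-\epsilon}\in(0,1]$. The inequalities of Jensen and H\"older give
\[
M(t)\,e^{\epsilon tM'(t)/M(t)}\le\int s^ne^{-psJ}\,dm\le M(s)^p\,e^{\Theta s(1-p)}~.
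\]
Take logarithms, divide by $t$, and let $t\to\infty$. The result is
\[
\limsup_{t\to\infty}\,\epsilon\,\frac{M'(t)}{M(t)}\le\epsilon\lambda+\Theta(e^\epsilon-1-\epsilon)~.
\]
Dividing by $|\epsilon|$ and letting $\epsilon$ tend to zero from each side proves that $M'/M\to\lambda$.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Alfaro, M., Gabriel, P., and Kavian, O. (2021). Confining integro-differential equations originating from evolutionary biology: ground states and long time dynamics. arXiv:2110.07214.
\item Betz, V., Dereich, S., and M\"orters, P. (2018). The shape of the emerging condensate in effective models of condensation. {\it Ann. Henri Poincar\'e} 19, 1869.
\item Bonnefon, O., Coville, J., and Legendre, G. (2017). Concentration phenomenon in some non-local equation. {\it Discrete Contin. Dyn. Syst. B} 22; arXiv:1510.01971.
\item B\"urger, R. and Bomze, I.~M. (1996). Stationary distributions under mutation-selection balance: structure and properties. {\it Adv. Appl. Probab.} 28, 227.
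\item Cloez, B. and Gabriel, P. (2022). Fast, slow convergence, and concentration in the house of cards replicator-mutator model. arXiv:2203.07924.
\item Coppersmith, S.~N., Blank, R.~D., and Kadanoff, L.~P. (1999). Analysis of a population genetics model with mutation, selection, and pleiotropy. {\it J. Stat. Phys.} 97, 429; arXiv:cond-mat/9809143.
\item Dereich, S. and M\"orters, P. (2013). Emergence of condensation in Kingman's model of selection and mutation. {\it Acta Appl. Math.} 127, 17.
\item Frazier, M. and Verbitsky, I. (2015). Positive solutions to Schr\"odinger's equation and the exponential integrability of the balayage. arXiv:1509.09005.
\item Gil, M.-E., Hamel, F., Martin, G., and Roques, L. (2019). Dynamics of fitness distributions in the presence of a phenotypic optimum: an integro-differential approach. {\it Nonlinearity} 32, 3485.
\item Ginibre, J. (1970). General formulation of Griffiths' inequalities. {\it Commun. Math. Phys.} 16, 310.
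\item Hunziker, W. and Sigal, I.~M. (2000). The quantum $N$-body problem. {\it J. Math. Phys.} 41, 3448.
\item Kazamaki, N. (1994). {\it Continuous Exponential Martingales and BMO}. Lecture Notes in Mathematics 1579, Springer.
\item Khas'minskii, R.~Z. (1959). On positive solutions of the equation $\mathfrak{A}u+Vu=0$. {\it Theory Probab. Appl.} 4, 309.
\item Kimura, M. (1965). A stochastic model concerning the maintenance of genetic variability in quantitative characters. {\it Proc. Natl. Acad. Sci. USA} 54, 731.
\item Kingman, J.~F.~C. (1978). A simple model for the balance between selection and mutation. {\it J. Appl. Probab.} 15, 1.
\item Kingman, J.~F.~C. and Orey, S. (1964). Ratio limit theorems for Markov chains. {\it Proc. Amer. Math. Soc.} 15, 907.
\item Messager, A., Miracle-Sol\'e, S., and Pfister, C. (1978). Correlation inequalities and uniqueness of the equilibrium state for the plane rotator ferromagnetic model. {\it Commun. Math. Phys.} 58, 19.
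\item Miyao, T. (2016). Correlation inequalities for Schr\"odinger operators. arXiv:1608.00648.
\item Simon, B. (1982). Schr\"odinger semigroups. {\it Bull. Amer. Math. Soc.} 7, 447.
\item Waxman, D. and Peck, J.~R. (1998). Pleiotropy and the preservation of perfection. {\it Science} 279, 1210.
\item Welch, J.~J. and Waxman, D. (2003). Modularity and the cost of complexity. {\it Evolution} 57, 1723.
\item Wingreen, N.~S., Miller, J., and Cox, E.~C. (2003). Scaling of mutational effects in models for pleiotropy. {\it Genetics} 164, 1221.
\end{list}

\end{document}
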